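\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\begin{document}

\title{Noise-Induced Information Maximization in Recurrent Networks\\ from a Generalized Fluctuation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized fluctuation theorem gives a neural network a lower bound on the information that it transfers to its environment. Hayakawa and Aoyagi proposed that raising this bound also makes the network encode the environment optimally. Their analysis covers memoryless networks in a restricted class of Markovian environments, and outside this class the conclusion can fail, even on a grid. We prove that arbitrarily weak sensory noise restores it. The result holds for recurrent networks in any environment that responds to their actions, with no Markov property or stationarity assumed. For a suitable pattern of spontaneous firing, the gap in the bound is at least of order $\theta\chi^2\varepsilon^2/\log^2M$. Here $\theta$ measures the information lost to noise, $\chi$ the influence of the action and $\varepsilon$ the prediction error of the memory, and $M$ counts the possible stimuli. No other noise does better by more than a constant factor. It follows that every network that nearly maximizes the bound nearly maximizes both transfer entropy and predictive information.
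\end{abstract}

\maketitle

{\it Introduction} : Information maximization (Infomax) was first formulated for neural systems that passively receive signals \cite{infomax}. Hayakawa and Aoyagi \cite{HA} extended it to a network $x^t$ that also acts on its environment $y^t$. Building on the fluctuation theorem for causal networks \cite{IS}, they bounded the transfer entropy from below by minus a generalized entropy production. The network can evaluate this quantity without a model of the environment, because it contains only probabilities of neural states. They showed that saturation of the bound implies $\I[x^t;y^t]=\Hs[y^t]$, and they expected that a large network would maximize both kinds of information together.

Their theorem concerns exact saturation by a memoryless network in a fully observed Markovian environment, and they left more general systems for future work. It also assumes that every coarse-graining of the environment lowers the transfer entropy. This is restrictive, since two states with no common predecessor can always be merged at no cost. The assumption therefore excludes the grid on which the theory was illustrated.

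Later work in machine learning met the same obstacle. Bounds of this type are used there as variational objectives for empowerment \cite{var,Leibfried}, and the auxiliary distribution in them is called an inverse model. Representations that are optimal for an inverse model can be insufficient for control \cite{Rakelly}. A one-step inverse model determines the dynamics only under a rank condition, which requires as many actions as successor states \cite{HH}. Multi-step variants recover latent states that evolve deterministically and can be decoded from finitely many observations \cite{multi,Wu}. Sufficiency can also be enforced by a second, contrastive objective \cite{Allen}. Most recently, Bastankhah {\it et al.} \cite{BBE} showed that empowerment can miss even features relevant to control, and they obtained a positive result for deterministic, suitably connected dynamics. Physical work extraction does not in general select predictive memories either \cite{Fiderer}.

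In this Letter, we show that weak noise in the sensory neurons removes the obstacle. We extend the fluctuation theorem to networks with memory, prove a quantitative Infomax relation for every environment, and show that this relation is optimal. We then deduce that the two kinds of information are maximized simultaneously.
\\

{\it Generalized Fluctuation Theorem for Networks with Memory} : Let $t=0,1,\dots$, and let the signal $y^t$ take values in a finite set $\mathcal Y$ with $|\mathcal Y|\ge2$. The network state is $x^t=(m^t,a^t)$. The memory $m^t\in\{0,1\}^N$ is drawn from $\lambda(m^t|x^{t-1},y^t)$, starting from a fixed $x^{-1}$. The action $a^t$ takes $K\ge2$ values and is drawn from $\pi(a^t|m^t)$. The environment is specified by a law for $y^0$ and arbitrary kernels $\mu_t(y^{t+1}|y^{0:t},a^{0:t})$. We write $h^t=(y^{0:t},x^{0:t-1},m^t)$ for the history preceding $a^t$. Logarithms are natural, and $\D$ is the relative entropy.

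The stimulus following an action is the window $f^t=y^{t+1:t+L}$, which has $M=|\mathcal Y|^L$ possible values. A population of sensory neurons produces a {\it read-out} $z^t$ with law $\rho(z^t|f^t)$. The read-out is used for learning only and does not drive the dynamics. For an adjustable distribution $\nu$, we define
\begin{equation}
\Theta^t=\log\frac{\pi(a^t|m^t)}{\nu(a^t|m^t,z^t)},\quad
i^t=\log\frac{p(z^t|h^t,a^t)}{p(z^t|h^t)}.
\end{equation}
By Bayes' rule, $e^{-i^t-\Theta^t}=\nu(a^t|m^t,z^t)/p(a^t|h^t,z^t)$. Averaging gives the fluctuation theorem
\begin{equation}
\E\big[e^{-i^t-\Theta^t}\big]=1-\Lambda^t. \label{ft}
\end{equation}
Here $\Lambda^t$ is the mean weight that $\nu$ gives to actions of zero posterior probability, as in absolutely irreversible processes \cite{MFU}. Averaging the logarithm instead gives the gap
\begin{align}
G^t&\equiv\I[a^t;z^t|h^t]+\E[\Theta^t]\nonumber\\
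&=\I[a^t;h^t|m^t,z^t]+\E\,\D\big(p(\cdot|m^t,z^t)\,\|\,\nu\big)\ge0. \label{gap}
\end{align}

The transfer entropy \cite{Schreiber} with full histories is $\I^t_{x\to y}=\I[x^{0:t};y^{t+1}|y^{0:t}]$. Two uses of the chain rule \cite{Kim} give
\begin{equation}
\sum_{t<T}\I^t_{x\to y}=\sum_{t<T}\I[x^t;y^{t+1:T}|x^{0:t-1},y^{0:t}]. \label{kim}
\end{equation}
Each term on the right is at least $\I[a^t;y^{t+1:T}|h^t]$. Equation (\ref{gap}) and data processing therefore yield
\begin{equation}
\sum_{t<T+L-1}\I^t_{x\to y}\ \ge\ -\sum_{t<T}\E[\Theta^t]. \label{second}
\end{equation}
The inequality of Ref.~\cite{HA} is the stationary Markovian case with $L=1$, $m^t=y^t$ and $\rho=\pi$, where $a^t$ stands for their entire neural state.

So far we have used only the standard variational argument \cite{var}. The question is what a small gap implies for the memory. We define two functions of the history:
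\begin{align}
\chi^t&=\tfrac12\sum_{a,f}\big|p(a,f|h^t)-\pi(a|m^t)\,p(f|h^t)\big|,\nonumber\\
\varepsilon^t&=\tfrac12\sum_{a,f}\big|p(a,f|h^t)-p(a,f|m^t)\big|.
\end{align}
The {\it influence} $\chi^t$ measures how strongly the stimulus depends on the action. The {\it prediction error} $\varepsilon^t$ compares the forecast from the memory with the best forecast from the whole history. Infomax means that the memory loses no predictive information, that is, that
\begin{equation}
\Delta^t\equiv\I[h^t;a^t,f^t]-\I[m^t;a^t,f^t]
\end{equation}
vanishes. With $\bar\varepsilon=\E[\varepsilon^t]$ and the binary entropy $\Hs_2$, we have
\begin{equation}
\min_\nu G^t\ \le\ \Delta^t\ \le\ \bar\varepsilon\log M+\Hs_2(\bar\varepsilon). \label{delta}
\end{equation}
If $\Delta^t=0$ for all $t$, the memory is a sufficient statistic for the entire future (see supplemental materials for both facts).
\\

{\it Structure of the Sensory Noise} : We say that a read-out has {\it loss at most} $\theta$ if
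\begin{equation}
\I[a;f]-\I[a;z]\le\theta\log K \label{loss}
\end{equation}
for every $K$ and every joint law of a $K$-valued action and a stimulus.

Our main example is the {\it Poisson read-out}. With probability $1-\theta$ it reports $f^t$ exactly, marked as an exact report. With probability $\theta\in(0,1]$ it reports the spike counts of $J=\lceil\log_23M\rceil$ populations, each with one neuron for every value of $f$. The neurons of population $j=1,\dots,J$ fire spontaneously, with independent Poisson counts of mean $2^{-j}/J$. The stimulus adds one spike to its own neuron in a uniformly chosen population. This read-out has loss at most $\theta$, and it does not depend on the environment or the network.

Our main result is the following relation (see supplemental materials). {\it There is an absolute constant $c_1>0$ such that, with the Poisson read-out,}
\begin{equation}
G^t\ \ge\ c_1\,\frac{\theta}{\log^2M}\;\E\big[(\chi^t\varepsilon^t)^2\big] \label{main}
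\end{equation}
{\it for every environment, every network $(\lambda,\pi,\nu)$ and every time $t$.}

The constant does not depend on the numbers of actions and memory neurons, or on the hidden complexity of the environment. Together with Eqs.~(\ref{gap}) and (\ref{delta}), the relation settles the equality condition. {\it If $\chi^t>0$ with probability one, then $G^t=0$ if and only if $\nu$ is the posterior $p(a^t|m^t,z^t)$ and $\Delta^t=0$.} Some influence is clearly needed: if $\chi^t\equiv0$, then $\nu=\pi$ closes the gap for any memory.

The condition is easy to meet. Suppose that $\pi\ge\delta>0$, as holds for logistic neurons with bounded inputs. Suppose also that, after each history, some two actions give laws of $y^{t+1}$ at total variation distance at least $\chi_0$. The triangle inequality then gives $\chi^t\ge\delta\chi_0$. If moreover the environment is Markovian and distinct states have distinct transition laws, $\Delta^t=0$ is equivalent to $\I[m^t;y^t]=\Hs[y^t]$, the conclusion sought in Ref.~\cite{HA}.

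Equation (\ref{main}) is optimal in all four of its variables. {\it There is an absolute constant $c_2$ with the following property. For every $M\ge4$, every read-out with loss at most $\theta\ge0$, and all $\chi,\varepsilon\in(0,1/4]$, some environment and network have $\chi^0=\chi$, $\varepsilon^0=\varepsilon$ and}
\begin{equation}
G^0\ \le\ c_2\,\frac{\theta}{\log^2M}\,(\chi\varepsilon)^2. \label{converse}
\end{equation}
In particular, no lossless read-out can enforce Infomax in every environment.

The mechanism is simple. Given an exact stimulus, the posterior of the action does not depend on how likely that stimulus was, because this factor cancels in Bayes' rule. When spontaneous spikes leave two stimuli plausible, the network must weigh one against the other, and for this it needs their predicted probabilities. The qualitative effect does not depend on our design. For instance, take one binary neuron per stimulus, and flip each independently with any probability in $(0,1/2)$. Then Eq.~(\ref{main}) holds with some positive prefactor that depends only on the read-out (see supplemental materials). The broad range of firing rates serves to make the prefactor optimal. It was suggested by the use of heavy tails in sketches of the $\ell_1$ norm \cite{Indyk}.
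\\

{\it Learning to Explore and Predict Environments} : We now fix the Poisson read-out, a reward $r(y)$, a weight $\beta\ge0$ and a constraint $\pi\ge\delta$ with $0\le\delta\le1/K$. Let $\langle\cdot\rangle$ denote a time average. The quantity that the network can evaluate and the quantity that it should maximize are
\begin{align}
F&=\big\langle\E[\beta r(y^{t+1})-\Theta^t]\big\rangle,\nonumber\\
V&=\big\langle\beta\E[r(y^{t+1})]+\I^t_{x\to y}\big\rangle.
\end{align}
We work in the large-capacity regime, where $\lambda$, $\pi$ and $\nu$ may be arbitrary conditional distributions. Let $F^*$ be the supremum of $F$ over networks of all finite sizes.

First, consider an episode of $T\le L$ steps in an arbitrary environment, with $y^t$ set to a fixed symbol for $t>T$. Let $V^*$ be the supremum of $V$. {\it Every network with $F\ge F^*-\eta$ satisfies}
\begin{align}
V&\ge V^*-\theta\log K-\eta, \label{explore}\\
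\big\langle\E[(\chi^t\varepsilon^t)^2]\big\rangle&\le\frac{\log^2M}{c_1\theta}\,\eta. \label{predict}
\end{align}
Choosing first $\theta$ and then $\eta$ small makes both errors as small as desired. This is the simultaneous maximization anticipated in Ref.~\cite{HA}, and it holds for all near-maximizers.

The same is true for a network of fixed size that runs forever. Let the environment have a hidden state $s^t$ with $S$ values, so that $(s^{t+1},y^{t+1})$ is drawn from a fixed kernel given $(s^t,a^t)$. The long-time average $F$ then exists. We take the lower limit in $V$ and the upper limit in Eq.~(\ref{predict}). {\it Equation (\ref{predict}) holds for every such environment and every $L$.}

For Eq.~(\ref{explore}), assume in addition that uniformly random actions make $s^t$ an irreducible aperiodic chain, that $s^0$ has its stationary law, and that $y^0$ is constant. Let $V^*$ be the upper limit of the episodic optima as $T\to\infty$. This benchmark allows unlimited memory. {\it Then Eq.~(\ref{explore}) holds with an additional error that is independent of the network and vanishes as $L\to\infty$.} Proofs are given in the supplemental materials.
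\\

{\it A Simple Model of an Animal Learning Its Position} : Let $y^t$ be the position of an animal on a $q\times q$ periodic grid, with $q\ge6$ a multiple of 3. Nine actions keep it in place or move it to one of the eight neighboring sites. We set $\beta=0$ and $L=1$.

Consider a network whose state consists of a uniformly random move and the two coordinates of its position modulo 3. The move at time $t$ can be recovered from $y^t$ and $x^{t+1}$. The objective of Ref.~\cite{HA} therefore equals $\log9$, which is the largest possible transfer entropy. In the stationary state, however,
\begin{equation}
\I[x^t;y^t]=\log9,\qquad \Hs[y^t]=2\log q.
\end{equation}
Thus a global maximizer of the original objective can miss Infomax by an arbitrarily large amount.

With the Poisson read-out and $\delta>0$, this cannot happen. Here $\chi^t=1-\sum_a\pi(a|m^t)^2\ge8\delta$. Histories that end at different sites give laws of $(a^t,f^t)$ with disjoint supports. Hence all histories with a given memory and $\varepsilon^t<1/2$ end at the same site. By Markov's inequality and Eq.~(\ref{main}), the position can be decoded from $m^t$ with error probability at most
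\begin{equation}
\frac{\log^2q}{4c_1\theta\delta^2}\,G^t .
\end{equation}
To close the gap, the animal must know where it is.
\\

{\it Conclusion} : With weak sensory noise, learning based on the generalized fluctuation theorem yields both exploration and optimal encoding, for networks with memory in non-Markovian environments. Equations (\ref{main}) and (\ref{converse}) determine, up to a constant factor, how much transferred information must be given up for this guarantee. As in Ref.~\cite{HA}, the network evaluates only probabilities of its own outputs. The encoding is predictive, so states with identical futures need not be distinguished. Our results concern near-maximizers and do not show that a particular gradient rule finds them. We have also not tried to optimize the constants or the number $MJ$ of sensory neurons.

\clearpage
\begin{widetext}
\subsection{Supplemental Materials}

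{\it Proof of the Infomax Relation, Eq.~(\ref{main})} : We introduce a family of quadratic forms, bound its size from below by $\chi\varepsilon$, and then bound its size from above by the gap.

Fix $t$ and a history $h$ of positive probability, with memory $m$. Write $\pi_a=\pi(a|m)$, and define vectors in $\mathbf R^M$ by
\begin{equation}
(p_a)_f=p(a,f|h),\qquad(\bar p_a)_f=p(a,f|m),\qquad p=\sum_ap_a,\qquad\bar p=\sum_a\bar p_a .
\end{equation}
The entries of $p_a$ and those of $\bar p_a$ both sum to $\pi_a$. For vectors $w$ and $\xi$ we write $w(\xi)=\sum_fw_f\xi_f$. The norm $\|\cdot\|$ of a vector or matrix is the sum of the absolute values of its entries. Put
\begin{equation}
D_z=\D\big(p(\cdot|h,z)\,\|\,p(\cdot|m,z)\big),\qquad g(h)=\sum_zp(z|h)D_z,
\end{equation}
where the divergence compares two posteriors of the action, and $D_z=0$ if $p(z|h)=0$. By Eq.~(\ref{gap}), $G^t\ge\E[g(h^t)]$. It is therefore enough to prove $g(h)\ge c_1\theta(\chi\varepsilon)^2/\log^2M$, where $\chi$ and $\varepsilon$ are evaluated at $h$.

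Define
\begin{equation}
Q_a(\xi)=p_a(\xi)\bar p(\xi)-\bar p_a(\xi)p(\xi),\qquad R(\xi)=\sum_a|Q_a(\xi)|.
\end{equation}
We identify each quadratic form with its symmetric matrix and set $\|Q\|=\sum_a\|Q_a\|$. If $\xi$ is a positive multiple of the likelihood vector $\rho(z|\cdot)$, then $Q_a(\xi)=p(\xi)\bar p(\xi)\{p(a|h,z)-p(a|m,z)\}$. Pinsker's inequality gives
\begin{equation}
R(\xi)^2\le2\,p(\xi)^2\,\bar p(\xi)^2D_z. \label{pinsker}
\end{equation}
Zeros cause no difficulty. If $p(\xi)=0$, both sides vanish. If $p(\xi)>0$, then $\bar p(\xi)>0$, because $h$ has positive probability.
\\

First, we bound $\|Q\|$ from below. Let
\begin{equation}
u_a=p_a-\pi_ap,\qquad v=p-\bar p,\qquad e_a=p_a-\bar p_a-\pi_av .
\end{equation}
The entries of each of these vectors sum to zero. Substitution gives the identity
\begin{equation}
Q_a(\xi)=p(\xi)e_a(\xi)-u_a(\xi)v(\xi). \label{factor}
\end{equation}
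The vector of row sums of $Q_a$ is therefore $e_a/2$, and so $\|e_a\|\le2\|Q_a\|$. The matrix of the form $p(\xi)e_a(\xi)$ has norm at most $\|e_a\|$. Hence the symmetric matrix $X$ of the form $u_a(\xi)v(\xi)$ satisfies $\|X\|\le3\|Q_a\|$.

Let $\alpha$ and $\alpha'$ be the sign vectors of $u_a$ and $v$. Then $|u_a(\alpha')v(\alpha)|\le|u_a(\alpha)v(\alpha)|=|\alpha^{\top}X\alpha|\le\|X\|$, and thus
\begin{equation}
\|u_a\|\,\|v\|=2\alpha^{\top}X\alpha'-u_a(\alpha')v(\alpha)\le3\|X\|\le9\|Q_a\|.
\end{equation}
We have $2\chi=\sum_a\|u_a\|\le2$ and $2\varepsilon\le\|v\|+\sum_a\|e_a\|$. Multiplying these relations gives
\begin{equation}
4\chi\varepsilon\le9\|Q\|+4\|Q\|=13\|Q\|. \label{algebra}
\end{equation}

Next, we bound $\|Q\|$ from above. Let $P_0$ be the law of the spontaneous counts $n=(n_{fj})$, with expectation $\E_0$. Adding one spike to a Poisson count of mean $b$ multiplies the probability of the value $k$ by $k/b$. The probability of reading out the counts $n$ is therefore
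\begin{equation}
\rho(n|f)=\theta P_0(n)\,\xi_f,\qquad\xi_f=\sum_{j=1}^J2^jn_{fj},\qquad\E_0[\xi_f]=1 .
\end{equation}
Discarding the contribution of the exact reports gives $g(h)\ge\theta\,\E_0[p(\xi)D_n]$.

Introduce the probability vector $\omega_f=(p_f+\bar p_f+1/M)/3$. If $\omega(\xi)\le6$, then $p(\xi)\le18$ and $\bar p(\xi)\le18$. With $C=2\cdot18^3$, Eq.~(\ref{pinsker}) implies
\begin{equation}
g(h)\ge\frac\theta C\,\E_0\big[R(\xi)^2\,\mathbf 1\{\omega(\xi)\le6\}\big]. \label{trunc}
\end{equation}
Since $1/(3M)\le\omega_f<1$, each $f$ has a population $j(f)\in\{1,\dots,J\}$ for which $w_f=2^{j(f)}$ satisfies $1\le w_f\omega_f<2$. Call the spikes of the neurons $(f,j(f))$ {\it matched}. Under $P_0$, their total number $k$ is Poisson with mean
\begin{equation}
\kappa=\sum_f\frac1{Jw_f}\le\frac1J .
\end{equation}
We can therefore write $\xi=\xi^0+\zeta_1+\dots+\zeta_k$, where $\xi^0$ collects the other spikes and $\xi^0,k,\zeta_1,\zeta_2,\dots$ are independent. Each $\zeta_i$ equals $w_f$ times the $f$-th unit vector with probability $1/(J\kappa w_f)$, so that $\omega(\zeta_i)<2$.

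The event $\mathcal B=\{\omega(\xi^0)\le2\}$ has probability at least $1/2$, because $\E_0[\omega(\xi^0)]\le1$. On $\mathcal B$, we have $\omega(\xi)\le6$ whenever $k\le2$. Each of the values $k=0,1,2$ has probability at least $e^{-\kappa}\kappa^2/2\ge\kappa^2/6$. Equation (\ref{trunc}) and the Cauchy--Schwarz inequality thus give
\begin{equation}
\E_0\big[R(\xi^0+\zeta_1+\dots+\zeta_l)\,\mathbf 1_{\mathcal B}\big]\le\frac1\kappa\sqrt{\frac{6Cg(h)}\theta},\qquad l=0,1,2. \label{three}
\end{equation}
Taking a mixed second difference of each quadratic form removes the background $\xi^0$:
\begin{equation}
2\sum_a|\zeta_1^{\top}Q_a\zeta_2|\le R(\xi^0+\zeta_1+\zeta_2)+R(\xi^0+\zeta_1)+R(\xi^0+\zeta_2)+R(\xi^0). \label{mixed}
\end{equation}
The left side is independent of $\mathcal B$. The weights $w_f$ cancel in its mean, which equals $2\|Q\|/(J\kappa)^2$. We multiply Eq.~(\ref{mixed}) by $\mathbf 1_{\mathcal B}$, take expectations and use Eq.~(\ref{three}) to obtain
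\begin{equation}
\|Q\|\le4J^2\kappa\sqrt{6Cg(h)/\theta}\le4J\sqrt{6Cg(h)/\theta}.
\end{equation}
Combining this with Eq.~(\ref{algebra}) gives $(\chi\varepsilon)^2\le13^2\cdot6C\,J^2g(h)/\theta$. Since $J\le4\log_2M$ for $M\ge2$, Eq.~(\ref{main}) follows.
\\

Finally, we treat other read-outs. Write $\rho_z=\rho(z|\cdot)$, and suppose that zero is the only quadratic form that vanishes at every $\rho_z$. Finitely many $z$ then suffice to determine a form. Equivalence of norms in finite dimension and Eq.~(\ref{pinsker}) give
\begin{equation}
\|Q\|\le C_\rho\sum_zR(\rho_z)\le C_\rho\sum_zp(z|h)\sqrt{2D_z}\le C_\rho\sqrt{2g(h)},
\end{equation}
with $C_\rho$ depending only on $\rho$. By Eq.~(\ref{algebra}), Eq.~(\ref{main}) holds with a prefactor depending only on $\rho$.

For one binary neuron per stimulus, flipped with probability $\phi\in(0,1/2)$, we have $\rho(z|f)\propto\gamma^{z_f}$ as a function of $f$, where $\gamma=(1-\phi)^2/\phi^2>1$. Suppose that a form with matrix $X$ vanishes on $\{1,\gamma\}^M$. A mixed difference in two coordinates $f\ne f'$ gives $2(\gamma-1)^2X_{ff'}=0$. A difference in one coordinate then gives $(\gamma^2-1)X_{ff}=0$. Hence $X=0$, as required.
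\\

{\it Proof of the Optimality of the Relation, Eq.~(\ref{converse})} : The idea is to place order $\log^2M$ different test problems in the same alphabet and show that their gaps have a bounded sum.

Let $B=\lfloor\log_2M\rfloor-1\ge1$, and embed $\{1,2\}\times\{0,1\}^B$ in the set of stimuli. Take independent uniform variables $\sigma\in\{1,2\}$ and $U,W\in\{0,1\}^B$. Set $f=(1,U)$ if $\sigma=1$ and $f=(2,W)$ if $\sigma=2$, and draw $z$ from $\rho(\cdot|f)$. Given $\sigma$, the read-out depends on only one of the two strings, so $\I[U;W|z,\sigma]=0$. Applying Eq.~(\ref{loss}) to the binary variable $\sigma$ gives
\begin{equation}
\sum_{i,j=1}^B\I[U_i;W_j|z,U_{<i},W_{<j}]=\I[U;W|z]\le\Hs[\sigma|z]=\I[\sigma;f]-\I[\sigma;z]\le\theta\log2 .
\end{equation}
Hence there are indices $i,j$ and values of $U_{<i},W_{<j}$ such that, conditionally on these values, $\I[U_i;W_j|z]\le\theta\log2/B^2$. We keep this conditioning from now on. The bits $U_i$ and $W_j$ remain independent and fair.

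Let $a$ be $U_i$ flipped with probability $(1-4\chi)/2$, and let $b$ be $W_j$ flipped independently with probability $(1-4\varepsilon)/2$. We use the strong data-processing inequality for the binary symmetric channel \cite{sdpi}: independently flipping a bit with probability $(1-s)/2$ multiplies its mutual information with any other variable by at most $s^2$, whatever their joint law. Two applications, for each value of $z$, give
\begin{equation}
\I[a;b|z]\le(4\chi)^2(4\varepsilon)^2\,\theta\log2/B^2. \label{example}
\end{equation}

Now let the environment display the fair bit $b$ as $y^0$. After the first action $a^0=a$, it emits a word $f$ drawn from $p(f|a,b)$ and ignores later actions. Let the network have a constant memory, two equally likely actions and $\nu=p(a|z)$. Since $a$ and $b$ are independent, this realizes the joint law above, and Eq.~(\ref{gap}) gives $G^0=\I[a;b|z]$.

Conditioning on $a$ changes the law of $U$ by $2\chi$ in total variation, and $U$ is displayed with probability $1/2$. Thus $\chi^0=\chi$. In the same way, $\varepsilon^0=\varepsilon$. Since $B\ge\frac13\log_2M$, Eq.~(\ref{example}) proves Eq.~(\ref{converse}).
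\\

{\it Proofs of the Relations for the Predictive Information} : The memory is part of the history, so $\Delta^t=\I[h^t;a^t,f^t|m^t]=\I[h^t;f^t|m^t,a^t]$. The first inequality in Eq.~(\ref{delta}) follows from
\begin{equation}
\I[a^t;h^t|m^t,z^t]\le\I[a^t,z^t;h^t|m^t]\le\Delta^t .
\end{equation}
For the second, we use the fact that the entropies of two laws on $M$ points at total variation distance $\tau$ differ by at most $\tau\log M+\Hs_2(\tau)$ \cite{Zhang}. We apply this to $p(f|m^t,a^t)$ and $p(f|h^t,a^t)$. Their mean distance is $\bar\varepsilon$ and their mean entropy difference is $\Delta^t$, so concavity of $\Hs_2$ completes the proof.

The passage from one step to the entire future is the usual argument for recursively updated statistics \cite{recursive}. Let $o^k=(m^t,a^t,y^{t+1},m^{t+1},\dots,m^{t+k})$. In the chain rule for $\I[h^t;o^k|m^t]$, the actions and memory updates contribute nothing, because they are generated from earlier entries of $o^k$. Hence
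\begin{equation}
\I[h^t;o^k|m^t]=\sum_{j<k}\I[h^t;y^{t+j+1}|o^j,a^{t+j}]\le\sum_{j<k}\I[h^{t+j};y^{t+j+1}|m^{t+j},a^{t+j}]\le\sum_{j<k}\Delta^{t+j}.
\end{equation}

{\it Proof of the Simultaneous Maximization in Episodes} : Given a network, attach neurons that record the history up to time $T$ without affecting the actions, and set $\nu$ equal to the posterior. This leaves the rewards and $\I[a^t;z^t|h^t]$ unchanged and makes every gap zero. The enlarged network has objective $F+\langle G^t\rangle\le F^*$. Thus $\langle G^t\rangle\le\eta$, and Eq.~(\ref{main}) gives Eq.~(\ref{predict}).

Next, $\I^t_{x\to y}=\Hs[y^{t+1}|y^{0:t}]-\Hs[y^{t+1}|y^{0:t},a^{0:t}]$, so $V$ depends only on the joint law of actions and signals. Any such law is reproduced by a {\it word network}, whose memory is $(y^{0:t},a^{0:t-1})$ and whose policy is $p(a^t|y^{0:t},a^{0:t-1})\ge\delta$. By compactness, some word network attains $V^*$. For a word network, Eq.~(\ref{kim}) becomes
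\begin{equation}
\sum_{t<T}\I^t_{x\to y}=\sum_{t<T}\I[a^t;y^{t+1:T}|h^t]=\sum_{t<T}\E\left[\log\frac{p(a^t|m^t,y^{t+1:T})}{\pi(a^t|m^t)}\right]\le T\log K. \label{word}
\end{equation}
With $\nu$ equal to the posterior and $L\ge T$, Eqs.~(\ref{loss}) and (\ref{word}) give $F^*\ge V^*-\theta\log K$. The transfer entropy vanishes for $t\ge T$, so Eq.~(\ref{second}) gives $V\ge F$ for every network. This proves Eq.~(\ref{explore}).
\\

{\it Proof of the Simultaneous Maximization at Long Times} : The pair $(s^t,m^t)$ is a finite homogeneous Markov chain, and the conditional mean of $\beta r(y^{t+1})-\Theta^t$ is a fixed function of it. The limit defining $F$ therefore exists. Equation (\ref{second}) again gives $V\ge F$.

We first prove Eq.~(\ref{predict}), using a standard bound on the cost of not knowing a hidden state (see, e.g., Ref.~\cite{Sharan}). Fix an integer $k$. Attach a passive recorder that stores the pairs $(a^u,y^{u+1})$ since the most recent multiple $t_0$ of $k$. It needs at most $\lceil k\log_2(K|\mathcal Y|)\rceil$ neurons.

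Let $\hat p$ be the law of the process continued from $h^{t_0}$ after the hidden state $s^{t_0}$ is redrawn uniformly. Every continuation satisfies $p\le S\hat p$. The chain rule for relative entropy gives
\begin{equation}
\sum_{t\ge t_0}d_t\le\log S,\qquad d_t=\E\,\D\big(p(h^{t+1}|h^t)\,\|\,\hat p(h^{t+1}|h^t)\big).
\end{equation}
For $t_0\le t<t_0+k$, the law of $s^t$ given $h^t$ under $\hat p$ depends only on the recorded word. Consequently, $\hat p(a^t|h^t,z^t)$ is a fixed function of that word, $m^t$ and $z^t$, and we can use it as $\nu$. By data processing, the gap of the enlarged network at time $t$ is at most
\begin{equation}
\E\,\D\big(p(h^{t+L}|h^t)\,\|\,\hat p(h^{t+L}|h^t)\big)=d_t+\dots+d_{t+L-1}.
\end{equation}
These gaps sum to at most $L\log S$ over each block of $k$ steps. If $F_k$ is the objective of the enlarged network, the original gaps therefore satisfy
\begin{equation}
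\limsup_{T\to\infty}\frac1T\sum_{t<T}G^t\le F_k-F+\frac{L\log S}k. \label{local}
\end{equation}
Since $F_k-F\le\eta$, letting $k\to\infty$ and applying Eq.~(\ref{main}) proves Eq.~(\ref{predict}). Equation (\ref{local}) also shows that global optimality is more than we need. It suffices that adding a long recorder brings little improvement.

We next prove Eq.~(\ref{explore}) by a block construction of the kind used for channels with feedback \cite{PWG}. Let $V_T^*$ be the episodic optimum per step. Let $p^*$ be the posterior in Eq.~(\ref{word}) for an optimal word network, taken to be uniform where it is undefined. Fix $\gamma\in(0,1)$. By irreducibility and aperiodicity, there is a $d$ such that, from any state, $d$ uniformly random actions lead to a law that is at least $1-\gamma$ times the stationary law at every state.

Consider a finite network that repeats the following cycle. It takes $d$ random actions, and then runs the optimal word network for $T$ steps from an empty word. During the second phase, when the read-out is exact, it uses $\nu=(1-\gamma)p^*+\gamma/K$. This is possible whenever $L\ge T$. In all other cases it uses $\nu=\pi$, so that $\Theta^t=0$.

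At the start of the second phase, the law of the hidden state is a mixture that gives weight $1-\gamma$ to the stationary law. For this component we use Eq.~(\ref{word}). For the other component we use $-\Theta^t\ge-\log(K/\gamma)$. With $r_0=\beta\max|r|$, we obtain
\begin{equation}
(T+d)F^*\ge(1-\gamma)T\big\{V_T^*-\theta\log K+\log(1-\gamma)\big\}-\gamma T\big\{\log(K/\gamma)+r_0\big\}-d\,r_0
\end{equation}
for all $L\ge T$. We let $L\to\infty$, then $T\to\infty$ along a sequence with $V_T^*\to V^*$, and finally $\gamma\to0$. This gives $\liminf_{L\to\infty}F^*\ge V^*-\theta\log K$. Since $V\ge F\ge F^*-\eta$, the proof is complete.
\end{widetext}

\end{document}
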